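\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vH}{\vec H}
\newcommand{\vG}{\vec G}
\newcommand{\vF}{\vec F}
\newcommand{\vC}{\vec C}
\newcommand{\Hom}[2]{\mathsf{Hom}(#1\to #2)}
\newcommand{\Emb}[2]{\mathsf{Emb}(#1\to #2)}
\newcommand{\StrEmb}[2]{\mathsf{StrEmb}(#1\to #2)}
\newcommand{\Sub}[2]{\mathsf{Sub}(#1\to #2)}
\newcommand{\IndSub}[2]{\mathsf{IndSub}(#1\to #2)}
\newcommand{\DirSub}{\#\textup{\textsc{DirSub}}_{\mathrm d}}
\newcommand{\DirInd}{\#\textup{\textsc{DirIndSub}}_{\mathrm d}}
\newcommand{\Clique}{\#\textup{\textsc{Clique}}}
\newcommand{\FPT}{\mathsf{FPT}}
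\newcommand{\Wone}{\mathsf{W[1]}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{A Short Proof of the Dichotomy for Pattern Counting\\ in Directed Graphs of Bounded Outdegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of counting the copies of a digraph $\vH$ in a digraph $\vG$, parameterised by $|\vH|$ plus the maximum outdegree of $\vG$. Bressan, Lanzinger and Roth (STOC 2023) proved, under the Exponential Time Hypothesis, that the problem is fixed-parameter tractable on a class of patterns exactly when the class has bounded fractional cover number. For induced copies the criterion is bounded source number. Their lower bound relies on Marx's theorem on constraint satisfaction problems of unbounded submodular width.

We give a short, self-contained proof of both classifications, with the same running times. It uses no width measures, tree decompositions or minors. The main step is a greedy argument that lays out a clique in a quotient of any pattern of large fractional cover number, with congestion bounded by an absolute constant. The lower bounds are direct reductions from counting cliques, so they establish $\#\Wone$-hardness and do not depend on the Exponential Time Hypothesis.
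\end{abstract}

\section{Introduction}

We study how hard it is to count the occurrences of a small digraph $\vH$, the \emph{pattern}, in a large digraph $\vG$, the \emph{host}. If the host has small maximum outdegree $d(\vG)$, then fixing the image of one pattern vertex leaves few choices for all the vertices it can reach. Many patterns that are hard to count in general therefore become easy. To say which ones, Bressan, Lanzinger and Roth~\cite{BLR} considered the following problems, where $\vC$ is a class of digraphs.

\medskip
\noindent\begin{tabular}{@{\qquad}ll}
\multicolumn{2}{@{\qquad}l}{$\DirSub(\vC)$}\\
Input: & digraphs $\vH\in\vC$ and $\vG$\\
Output: & the number $\#\Sub{\vH}{\vG}$ of subgraphs of $\vG$ isomorphic to $\vH$\\
Parameter: & $|\vH|+d(\vG)$\\[6pt]
\multicolumn{2}{@{\qquad}l}{$\DirInd(\vC)$}\\
Input: & digraphs $\vH\in\vC$ and $\vG$\\
Output: & the number $\#\IndSub{\vH}{\vG}$ of induced subgraphs of $\vG$ isomorphic to $\vH$\\
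Parameter: & $|\vH|+d(\vG)$
\end{tabular}
\medskip

Assuming the Exponential Time Hypothesis (ETH), they determined for both problems which classes $\vC$ are fixed-parameter tractable. The criteria are easy to state, but the proof passes through a long chain of reductions that starts from a deep theorem of Marx~\cite{Marx}. Our goal is an elementary proof.

ETH has recently been reported to be false (see~\cite{MIT}), which would make any statement conditional on it vacuous. We make no use of this. We prove unconditional hardness results, of which the original classification is an immediate consequence.

Section~\ref{sec:results} states the results, and Section~\ref{sec:overview} outlines the proof and its relation to earlier work. Sections~\ref{sec:prelim} to~\ref{sec:indsub} contain the complete proof.

\section{Results}\label{sec:results}

We first recall the two invariants of~\cite{BLR}. For a vertex $v$ of $\vH$, let $R(v)$ be the set of vertices reachable from $v$, including $v$ itself. A \emph{source component} is a strongly connected component $S$ that no arc enters from outside. We write $R(S)$ for the set of vertices reachable from $S$, and $W(\vH)$ for the set of vertices that lie in no source component.

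\begin{definition}
The \emph{source number} $\alpha_s(\vH)$ is the number of source components of $\vH$. The \emph{contour} of $\vH$ is the hypergraph on $W(\vH)$ whose edges are the nonempty sets $R(S)\cap W(\vH)$, where $S$ is a source component. The \emph{fractional cover number} $\rho^*(\vH)$ is the fractional edge cover number of the contour.
\end{definition}

For a class $\vC$, we write $\alpha_s(\vC)$ and $\rho^*(\vC)$ for the suprema over its members.

\begin{theorem}\label{thm:main}
Let $\vC$ be a recursively enumerable class of digraphs.
\begin{enumerate}
\item If $\rho^*(\vC)<\infty$, then $\DirSub(\vC)\in\FPT$. Otherwise it is $\#\Wone$-hard.
\item If $\alpha_s(\vC)<\infty$, then $\DirInd(\vC)\in\FPT$. Otherwise it is $\#\Wone$-hard.
\end{enumerate}
If all patterns in $\vC$ are loop-free, hardness holds for loop-free hosts. If all are acyclic, it holds for acyclic hosts.
\end{theorem}

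ETH implies that no $\#\Wone$-hard problem is in $\FPT$~\cite{CHKX}. Hence we obtain the main theorem of~\cite{BLR}, together with its loop-free and acyclic variants.

\begin{corollary}[\cite{BLR}]\label{cor:eth}
Assume ETH and let $\vC$ be recursively enumerable. Then $\DirSub(\vC)\in\FPT$ if and only if $\rho^*(\vC)<\infty$, and $\DirInd(\vC)\in\FPT$ if and only if $\alpha_s(\vC)<\infty$.
\end{corollary}

The formal statements in~\cite{BLR} also assume recursive enumerability. Remark~\ref{rem:re} treats arbitrary classes. We recover the running times as well.

\begin{theorem}[\cite{BLR}]\label{thm:time}
For a computable function $f$, one can compute $\#\Sub{\vH}{\vG}$ in time $f(|\vH|,d(\vG))\cdot|\vG|^{\rho^*(\vH)+O(1)}$ and $\#\IndSub{\vH}{\vG}$ in time $f(|\vH|,d(\vG))\cdot|\vG|^{\alpha_s(\vH)+O(1)}$.
\end{theorem}

All our lower bounds go through one combinatorial object. A \emph{basin} of a digraph is a nonempty vertex set that induces a weakly connected subgraph and that no arc enters from outside.

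\begin{definition}\label{def:layout}
Let $k\ge2$. A \emph{$k$-layout} of a digraph $\vF$ consists of an integer $m\ge1$ and basins $U_{i,t}$ of $\vF$, for $i\in[k]$ and $t\in[m]$, such that:
\begin{itemize}
\item[\textup{(L1)}] for all $i\ne j$, some vertex lies in all of $U_{i,1},\dots,U_{i,m},U_{j,1},\dots,U_{j,m}$;
\item[\textup{(L2)}] every vertex lies in $U_{i,t}$ for at most $4m$ pairs $(i,t)$.
\end{itemize}
\end{definition}

For example, subdivide every edge of $K_k$ and orient the arcs away from the subdivision vertices. This digraph has a $k$-layout with $m=1$, in which $U_{i,1}$ consists of vertex $i$ and its in-neighbours. The following structural statement is the core of our proof.

\begin{theorem}\label{thm:layout}
If $k\ge2$ and $\rho^*(\vH)\ge(2k)^{k^2}$, then some quotient $\vF$ of $\vH$ has a $k$-layout. If $\vH$ is loop-free or acyclic, then $\vF$ can be chosen with the same property.
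\end{theorem}

\section{Technical Overview}\label{sec:overview}

\subsection{From Copies to Coloured Homomorphisms}
Suppose that we can count copies of $\vH$, and let $\vF$ be a quotient of $\vH$. Given an $\vF$-coloured host, we replace each vertex of colour $v$ by $z_v$ twins. The number of copies of $\vH$ becomes a polynomial in the $z_v$. After an alternating sum over the arc colours, the coefficient of $\prod_v z_v$ is a nonzero multiple of the number of colour-prescribed homomorphisms from $\vF$. The same calculation handles induced copies, with $\vF$ an arc supergraph of $\vH$.

\subsection{Upper Bounds}
To count homomorphisms, we list the candidate images of $W(\vH)$. An entropy bound shows that there are few of them, and each is extended to the source components independently. Inclusion--exclusion then gives the number of copies, because taking a quotient does not increase $\rho^*$. For induced copies it suffices to guess one vertex in each source component.

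\subsection{Lower Bounds}
A $k$-layout tells us how to encode a $k$-clique. We write the name of the $i$-th clique vertex with $m$ digits and store digit $t$ at every vertex of $U_{i,t}$. Since no arc enters a basin, the head of an arc stores only digits that its tail stores too. This bounds the outdegree of the host. Connectivity keeps the copies of each digit equal, (L1) provides a place to test each edge, and (L2) keeps the host polynomial in size.

To find a layout, we greedily collect non-source vertices with pairwise disjoint sets of ancestors. If we get $k(k-1)$ of them, identifying vertices produces a layout with $m=1$. If we get stuck, we are left with a set in which each vertex shares an ancestor with almost all others, as measured by $\rho^*$. In that set a layout can be chosen greedily.

\subsection{Related Work and Outlook}
Table~\ref{tab:compare} compares our proof with that of~\cite{BLR}. Bressan, Lanzinger and Roth proved $\#\Wone$-hardness only for induced copies, because Marx's theorem was known only under ETH. Lanzinger~\cite{Lanzinger} has since shown that homomorphism problems on hypergraph classes of unbounded submodular width are $\Wone$-hard. Substituting his theorem into the reductions of~\cite{BLR} replaces ETH by $\FPT\ne\Wone$, so we do not claim the removal of ETH as new. That route, the closest to ours that we know, still needs the theory of submodular width and the other ingredients in the middle column of the table. Our contribution is a proof that needs none of them.

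\begin{table}[t]
\small
\begin{tabularx}{\textwidth}{@{}lXl@{}}
\toprule
Step & Ingredients in~\cite{BLR} & Here\\
\midrule
Homomorphisms to copies & homomorphism basis, tensor products, Dedekind's theorem, removal of colours & Lemma~\ref{lem:extract}\\
Hard homomorphism counts & hardness for unbounded submodular width, hypergraph homomorphisms, canonical DAGs, monotone reversible minors & Lemma~\ref{lem:clique}\\
Finding a hard quotient & induced matching gadgets, sink deletions, an integrality gap bound in terms of adaptive width & Lemmas~\ref{lem:apart}, \ref{lem:dense}\\
Algorithm & \#CSP of bounded fractional hypertreewidth, case analysis of quotients & Lemmas~\ref{lem:homalg}, \ref{lem:quot}\\
\bottomrule
\end{tabularx}
\caption{The ingredients of the two proofs.}\label{tab:compare}
\end{table}

Several of our ideas come from earlier work. The case distinction on independent sets, the quotient in Lemma~\ref{lem:apart} and the supergraph in Lemma~\ref{lem:sources} are those of~\cite{BLR}, which builds on~\cite{BR}. Layouts are a directed variant of the embeddings of Marx~\cite{Marx} and the clique embeddings of Fan, Koutris and Zhao~\cite{FKZ}. Encoding by local assignments is due to Marx, and Lanzinger~\cite{Lanzinger} combines it with splitting vertex names into digits, as we do. Lemma~\ref{lem:extract} is an instance of the complexity monotonicity of Curticapean, Dell and Marx~\cite{CDM}. Its proof combines vertex blow-ups~\cite{Lovasz} with an alternating sum of the kind used in~\cite{DRSW,CN}. Lemma~\ref{lem:homalg} adapts the enumeration algorithm of Grohe and Marx~\cite{GM} and includes the usual proof of Shearer's inequality~\cite{CGFS}. Lemma~\ref{lem:list} is the standard method of guessing sources~\cite{ChibaN,Bressan}. Repeatedly passing to a non-neighbourhood is familiar from the proof of Ramsey's theorem. To our knowledge, Lemma~\ref{lem:dense} and the resulting proof of Theorem~\ref{thm:layout} are new.

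We do not reprove Marx's theorem or the integrality gap bound of~\cite{BLR}, since the classification does not need them. We have not optimised the threshold in Theorem~\ref{thm:layout}, and we leave open whether it can be made polynomial in $k$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Directed Graphs}
Digraphs are finite and may have loops and antiparallel arcs. A loop counts as a cycle. A map $\varphi\colon V(\vH)\to V(\vG)$ is a \emph{homomorphism} if $(u,v)\in E(\vH)$ implies $(\varphi(u),\varphi(v))\in E(\vG)$. It is \emph{strong} if the converse also holds for all $u,v$. We write $\Hom{\vH}{\vG}$, $\Emb{\vH}{\vG}$ and $\StrEmb{\vH}{\vG}$ for the sets of homomorphisms, injective homomorphisms and injective strong homomorphisms. Dividing the sizes of the last two sets by the number of automorphisms of $\vH$ gives $\#\Sub{\vH}{\vG}$ and $\#\IndSub{\vH}{\vG}$, so we count these maps instead.

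A \emph{quotient} $\vF$ of $\vH$ arises by identifying the vertices in each block of a partition of $V(\vH)$, keeping loops and merging parallel arcs. The quotient map $\pi$ is a homomorphism that is surjective on vertices and on arcs. An \emph{arc supergraph} of $\vH$ arises by adding arcs.

An \emph{$\vF$-coloured digraph} is a pair $(\vG,c)$ with $c\in\Hom{\vG}{\vF}$. The colour of an arc $(x,y)$ is $(c(x),c(y))$. A homomorphism $\varphi\colon\vF\to\vG$ is \emph{colour-prescribed} if $c(\varphi(v))=v$ for all $v$. The set of these is denoted by $\Hom{\vF}{(\vG,c)}$.

Let $B(w)=\{v: w\in R(v)\}$ be the set of \emph{ancestors} of $w$. It is a basin and contains a source component. The union of two intersecting basins is again a basin. Two vertices are \emph{apart} if they have no common ancestor.

\subsection{Fractional Covers}
A \emph{cover} of $Y\subseteq V(\vH)$ is a function $\gamma\colon V(\vH)\to\mathbb R_{\ge0}$ with $\sum_{v\in B(y)}\gamma(v)\ge1$ for all $y\in Y$. Let $\rho^*(Y)$ be the least total weight of a cover of $Y$. Every set $R(v)$ lies in $R(S)$ for some source component $S$, and therefore $\rho^*(\vH)=\rho^*(W(\vH))$.

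For $\mu\colon Y\to\mathbb R_{\ge0}$ and $Z\subseteq Y$, write $\mu(Z)=\sum_{y\in Z}\mu(y)$. An optimal cover $\gamma$ satisfies $\mu(Y)\le\sum_v\gamma(v)\,\mu(Y\cap R(v))$, so
\begin{equation}\label{eq:avg}
\mu(Y)\le\rho^*(Y)\cdot\max_v\mu(Y\cap R(v)).
\end{equation}
Linear programming duality shows that this is tight.

\begin{fact}[see~\cite{Schrijver}]\label{fact:dual}
There is $\mu\colon Y\to\mathbb Q_{\ge0}$ with $\mu(Y)=\rho^*(Y)$ and $\mu(Y\cap R(v))\le1$ for all $v$.
\end{fact}

\subsection{Parameterised Complexity}
We use the standard notions of fixed-parameter tractability and parameterised Turing reductions~\cite{FG}. The letter $f$ denotes a computable function that may change between statements. The problem $\Clique$ asks for the number of $k$-cliques in a simple undirected graph, with parameter $k$. A problem is \emph{$\#\Wone$-hard} if $\Clique$ reduces to it. Under ETH, $\Clique\notin\FPT$~\cite{CHKX}.

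\section{Extracting Colour-Prescribed Homomorphisms}

\begin{lemma}\label{lem:extract}
Let $\vH$ have $h$ vertices, and suppose that either
\begin{itemize}
\item[\textup{(a)}] $\vF$ is a quotient of $\vH$ and $N(\cdot)=\#\Emb{\vH}{\cdot}$, or
\item[\textup{(b)}] $\vF$ is an arc supergraph of $\vH$ and $N(\cdot)=\#\StrEmb{\vH}{\cdot}$.
\end{itemize}
Given $\vH$, $\vF$, an $\vF$-coloured digraph $(\vG,c)$ and an oracle for $N$, one can compute $\#\Hom{\vF}{(\vG,c)}$ in time $f(h)\cdot|\vG|^{O(1)}$. Every queried digraph has outdegree at most $h\cdot d(\vG)$ and admits a homomorphism to $\vF$.
\end{lemma}

\begin{proof}
For $A\subseteq E(\vF)$, obtain $\vG_A$ from $\vG$ by keeping only the arcs with colour in $A$. For a vector $z=(z_v)_{v\in V(\vF)}$ of nonnegative integers, let $\vG_{A,z}$ have the vertices $(x,i)$ with $x\in V(\vG)$ and $i\in[z_{c(x)}]$. It has an arc from $(x,i)$ to $(y,j)$ exactly when $(x,y)\in E(\vG_A)$.

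Call $\varphi\colon V(\vH)\to V(\vG)$ \emph{$A$-valid} if it is a homomorphism to $\vG_A$ in case (a), or a strong homomorphism to $\vG_A$ in case (b). A map into $\vG_{A,z}$ is counted by $N$ exactly when it is injective and its first coordinate is $A$-valid. With $(z)_r=z(z-1)\cdots(z-r+1)$, this gives
\[
N(\vG_{A,z})=\sum_{\varphi\ A\text{-valid}}\ \prod_{x\in\operatorname{im}\varphi}(z_{c(x)})_{|\varphi^{-1}(x)|}.
\]
This is a polynomial in $z$ of degree at most $h$. We interpolate it from the queries with $z\in\{0,\dots,h\}^{V(\vF)}$, which have the stated properties. We can thus compute
\[
P(\vG,c):=\text{the coefficient of }\prod_{v\in V(\vF)}z_v\text{ in }\sum_{A\subseteq E(\vF)}(-1)^{|E(\vF)\setminus A|}\,N(\vG_{A,z}).
\]
For $r\ge1$, the polynomial $(z)_r$ has no constant term and has linear coefficient $(-1)^{r-1}(r-1)!$. So $\varphi$ contributes only if its image $Q$ is \emph{colourful}, meaning that it has exactly one vertex of each colour. Putting $\omega(\varphi)=\prod_{x\in Q}(|\varphi^{-1}(x)|-1)!>0$, we get
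\begin{equation}\label{eq:P}
P(\vG,c)=(-1)^{h-|V(\vF)|}\sum_{Q\text{ colourful}}\ \sum_{\varphi:\,\operatorname{im}\varphi=Q}\omega(\varphi)\sum_{A:\,\varphi\text{ is }A\text{-valid}}(-1)^{|E(\vF)\setminus A|}.
\end{equation}
Suppose that $\vG[Q]$ has no arc of some colour $e\in E(\vF)$. Then adding $e$ to $A$ or removing it does not affect validity, so the innermost sum vanishes. For every other colourful $Q$, the map $c$ is an isomorphism from $\vG[Q]$ to $\vF$. These sets $Q$ correspond bijectively to the colour-prescribed homomorphisms, and each contributes $P(\vF,\mathrm{id})$. Hence
\[
P(\vG,c)=P(\vF,\mathrm{id})\cdot\#\Hom{\vF}{(\vG,c)}.
\]

It remains to show that $P(\vF,\mathrm{id})\ne0$. Consider the innermost sum of~\eqref{eq:P} for $\vG=\vF$. In case (a), $\varphi$ is $A$-valid if and only if $\varphi(E(\vH))\subseteq A$. The sum is therefore $1$ if $\varphi(E(\vH))=E(\vF)$ and $0$ otherwise, and it is $1$ for the quotient map. In case (b), $\varphi$ is a bijection, and it is $A$-valid if and only if $\varphi(E(\vH))=A$. The sum is therefore $(-1)^{|E(\vF)|-|E(\vH)|}$ or $0$, and it is nonzero for the identity. In both cases all nonzero terms have the same sign, and there is at least one.
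\end{proof}

\section{Counting Homomorphisms}

\subsection{Upper Bounds}
In this subsection $\vF$ has $h$ vertices, and $\vG$ has $n$ vertices and maximum outdegree $d$.

\begin{lemma}\label{lem:list}
The set $\Hom{\vF}{\vG}$ has at most $n^{\alpha_s(\vF)}(d+1)^h$ elements and can be listed in time $f(h,d)\cdot|\vG|^{\alpha_s(\vF)+O(1)}$.
\end{lemma}

\begin{proof}
Take a spanning forest of $\vF$ with one root in each source component and all arcs directed away from the roots. There are $n$ choices for the image of a root, and at most $d$ for any other vertex once its parent is mapped. Test each resulting map.
\end{proof}

\begin{lemma}\label{lem:homalg}
One can compute $\#\Hom{\vF}{\vG}$ in time $f(h,d)\cdot|\vG|^{\rho^*(\vF)+O(1)}$.
\end{lemma}

\begin{proof}
For each vertex $v$, list $L_v=\Hom{\vF[R(v)]}{\vG}$. The digraph $\vF[R(v)]$ has one source component, so $|L_v|\le M:=n(d+1)^h$ by Lemma~\ref{lem:list}. Write $W=W(\vF)=\{w_1,\dots,w_p\}$. For $0\le j\le p$, let $T_j$ be the set of maps $\psi\colon\{w_1,\dots,w_j\}\to V(\vG)$ such that, for every $v$, some member of $L_v$ agrees with $\psi$ on their common domain.

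We claim that $|T_j|\le M^{\rho^*(\vF)}$. Assume $T_j\neq\emptyset$ and draw $\psi\in T_j$ uniformly at random. Define $\mu(w_i)$ as the conditional entropy $\Ent(\psi(w_i)\mid\psi(w_1),\dots,\psi(w_{i-1}))$ for $i\le j$, and as $0$ for $i>j$. The chain rule gives $\mu(W)=\log|T_j|$. Dropping conditions cannot decrease entropy, so $\mu(W\cap R(v))$ is at most the entropy of the restriction of $\psi$ to $R(v)$. That restriction takes at most $M$ values, so $\mu(W\cap R(v))\le\log M$. The claim follows from~\eqref{eq:avg}.

Every member of $T_{j+1}$ extends a member of $T_j$. We can therefore compute $T_0,\dots,T_p$ in turn within the time bound, by trying all $n$ extensions of each map. Every homomorphism restricts to a member of $T_p$. Moreover, each vertex and each arc of $\vF$ lies within $R(S)\subseteq S\cup W$ for some source component $S$. So a map on $W$ is extended to the source components independently. Fixing a vertex $s_S$ in each $S$, we obtain
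\[
\#\Hom{\vF}{\vG}=\sum_{\psi\in T_p}\ \prod_S\ \#\{\varphi\in L_{s_S}:\varphi\text{ agrees with }\psi\text{ on }W\cap R(S)\}.\qedhere
\]
\end{proof}

\subsection{Lower Bounds}

\begin{lemma}\label{lem:clique}
Given a digraph $\vF$, a $k$-layout $(U_{i,t})_{i\in[k],t\in[m]}$ of $\vF$ and an $n$-vertex graph $X$, one can construct in time $f(|\vF|,k,m)\cdot n^{O(1)}$ an $\vF$-coloured digraph $(\vG,c)$ such that $d(\vG)\le|V(\vF)|$ and $\#\Hom{\vF}{(\vG,c)}$ is $k!$ times the number of $k$-cliques of $X$.
\end{lemma}

\begin{proof}
Let $D=[\lceil n^{1/m}\rceil]$ and identify $V(X)$ with a subset of $D^m$. Note that $|D|^m\le2^mn$. For $v\in V(\vF)$, put $I(v)=\{(i,t):v\in U_{i,t}\}$. No arc enters a basin, so $I(u)\subseteq I(v)$ for every arc $(v,u)$.

Call $a\colon I(v)\to D$ \emph{admissible} if, whenever $i\ne j$ and $\{i,j\}\times[m]\subseteq I(v)$, the words $a(i,\cdot)$ and $a(j,\cdot)$ are adjacent vertices of $X$. Restrictions of admissible maps are admissible. The vertices of $\vG$ are the pairs $(v,a)$ with $a\colon I(v)\to D$ admissible, and $c(v,a)=v$. For each arc $(v,u)$ of $\vF$, the vertex $(v,a)$ has one arc, which goes to $(u,a|_{I(u)})$. Thus $d(\vG)\le|V(\vF)|$. By (L2), each colour class has at most $|D|^{4m}\le(2^mn)^4$ vertices, which gives the running time.

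A colour-prescribed homomorphism is a choice of an admissible $a_v$ for every $v$ such that $a_u=a_v|_{I(u)}$ for all arcs $(v,u)$. Since $U_{i,t}$ is nonempty and weakly connected, $a_v(i,t)$ has the same value for all $v\in U_{i,t}$. So the $a_v$ are the restrictions of a unique map $a\colon[k]\times[m]\to D$. Conversely, the restrictions of any such map agree along arcs. By (L1), they are all admissible if and only if $a(1,\cdot),\dots,a(k,\cdot)$ are pairwise adjacent vertices of $X$.
\end{proof}

\begin{lemma}\label{lem:hard}
Let $\vC$ be recursively enumerable. If for every $k\ge2$ some $\vH\in\vC$ has a quotient $\vF$ with a $k$-layout, then $\DirSub(\vC)$ is $\#\Wone$-hard. The same holds for $\DirInd(\vC)$ with arc supergraphs in place of quotients. If $\vF$ can always be chosen loop-free, or always acyclic, then hardness holds for hosts with that property.
\end{lemma}

\begin{proof}
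Let $(X,k)$ be an instance of $\Clique$ with $k\ge2$. Find $\vH$, $\vF$ and a $k$-layout by exhaustive search, in time bounded by a computable function of $k$. Apply Lemma~\ref{lem:clique} and then Lemma~\ref{lem:extract}. Every query has pattern $\vH$ and a host of outdegree at most $|V(\vH)|^2$, so its parameter is bounded by a computable function of $k$. Every queried host maps homomorphically to $\vF$, so it is loop-free or acyclic whenever $\vF$ is.
\end{proof}

\section{Counting Subgraphs}

\subsection{Upper Bounds}

\begin{lemma}\label{lem:quot}
Every quotient $\vF$ of $\vH$ satisfies $\rho^*(\vF)\le\rho^*(\vH)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the quotient map and let $\gamma$ be a cover of $W(\vH)$. Give each vertex of $\vF$ the total weight of its preimage. We show that this covers every $w\in W(\vF)$.

A path to $w$ from a source component of $\vF$ uses an arc between two different strongly connected components. Write this arc as $(\pi(a),\pi(b))$ with $(a,b)\in E(\vH)$. Then $a$ and $b$ lie in different strongly connected components of $\vH$, so $b\in W(\vH)$. The ancestors of $b$ therefore have weight at least $1$, and $\pi$ maps all of them to ancestors of $w$.
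\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time} for subgraphs]
For a set $J$ of pairs of distinct vertices of $\vH$, let $\vH/J$ be the quotient that identifies the two vertices of each pair in $J$. Inclusion--exclusion gives
\[
\#\Emb{\vH}{\vG}=\sum_J(-1)^{|J|}\,\#\Hom{\vH/J}{\vG}.
\]
By Lemmas~\ref{lem:homalg} and~\ref{lem:quot}, each term can be computed within the stated time.
\end{proof}

\subsection{Lower Bounds}

\subsubsection{The case of many vertices that are pairwise apart}

\begin{lemma}\label{lem:apart}
Let $k\ge2$. If $W(\vH)$ contains $k(k-1)$ vertices that are pairwise apart, then some quotient $\vF$ of $\vH$ has a $k$-layout. If $\vH$ is loop-free or acyclic, then so is $\vF$.
\end{lemma}

\begin{proof}
Name the vertices $w_{ij}$, indexed by ordered pairs of distinct $i,j\in[k]$. The basins $B_{ij}=B(w_{ij})$ are pairwise disjoint. Choose a source component $S_{ij}\subseteq B_{ij}$ and a vertex $s_{ij}\in S_{ij}$. Note that $w_{ij}\notin S_{ij}$. Let $\vF$ be the quotient whose blocks are the sets $\{w_{ij}:j\ne i\}$ for $i\in[k]$, the sets $\{s_{ij},s_{ji}\}$ for $i<j$, and singletons. Let $\pi$ be the quotient map. Take $m=1$ and
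\[
U_{i,1}=\pi(V_i),\qquad\text{where }V_i=\bigcup_{j\ne i}(B_{ij}\cup S_{ji}).
\]
The set $V_i$ is a union of blocks and no arc of $\vH$ enters it. Hence no arc of $\vF$ enters $U_{i,1}$. The sets $\pi(B_{ij})$, $j\ne i$, share a vertex, and $\pi(S_{ji})$ meets $\pi(B_{ij})$ in $\pi(s_{ij})$. So $U_{i,1}$ is weakly connected, and is thus a basin. The vertex $\pi(s_{ij})$ witnesses (L1). Each vertex of $\vH$ lies in at most two of the $V_i$, and these are unions of blocks, so (L2) holds.

No arc joins two disjoint basins, so the identifications create no loops. Now let $\vH$ be acyclic. The vertices $\pi(s_{ij})$ then have indegree $0$, so a cycle in $\vF$ avoids them. It must visit one of the vertices $\pi(w_{ij})$, as otherwise it is a cycle in $\vH$. The part between two consecutive such visits lifts to a walk of positive length from some $w_{ij}$ to some $w_{i'j'}$. This is impossible: the ends cannot be equal because $\vH$ is acyclic, and cannot be distinct because they are apart.
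\end{proof}

\subsubsection{The case where few vertices are apart}

For $Y\subseteq V(\vH)$ and $w\in Y$, let $Y^w$ be the set of vertices in $Y$ that are apart from $w$.

\begin{lemma}\label{lem:dense}
Let $k\ge2$, let $Y\subseteq V(\vH)$, and put $\rho=\rho^*(Y)$. If $\rho\ge k^2$ and $\rho^*(Y^w)\le\rho/(2k)$ for all $w\in Y$, then $\vH$ has a $k$-layout.
\end{lemma}

\begin{proof}
Take $\mu$ as in Fact~\ref{fact:dual} and let $m$ be a common denominator of its values. Place $2m\mu(y)$ tokens on each $y\in Y$. There are $2m\rho$ tokens in total, and each set $R(v)$ carries at most $2m$. By~\eqref{eq:avg}, each set $Y^w$ carries at most $2m\rho^*(Y^w)\le m\rho/k$ tokens.

We pick $m\binom k2+mk\le m\rho$ distinct tokens in two rounds. At every moment, at least $m\rho$ tokens are therefore still unused.

\emph{Round 1.} Consider each unordered pair $\{i,j\}\subseteq[k]$ in turn. Applying~\eqref{eq:avg} to the unused tokens gives a vertex $s_{ij}$ such that $R(s_{ij})$ carries at least $m$ of them. Pick $m$ of these, and let $x_{ij}^1,\dots,x_{ij}^m$ be the vertices they lie on, not necessarily distinct. Here $ij$ and $ji$ denote the same index.

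\emph{Round 2.} Consider each $(i,t)\in[k]\times[m]$ in turn. The $k-1$ sets $Y^{x_{ij}^t}$ with $j\ne i$ together carry fewer than $m\rho$ tokens. So we can pick an unused token outside all of them. The vertex $y_i^t$ on which it lies shares an ancestor with $x_{ij}^t$ for every $j\ne i$. Hence
\[
U_{i,t}=B(y_i^t)\cup\bigcup_{j\ne i}B(x_{ij}^t)
\]
is a basin.

The vertex $s_{ij}$ is an ancestor of every $x_{ij}^t$, so it witnesses (L1). A vertex $v$ lies in $U_{i,t}$ only if $R(v)$ carries one of the $k$ tokens used to define $U_{i,t}$. Each token is used for at most two pairs $(i,t)$, and $R(v)$ carries at most $2m$ tokens. This proves (L2).
\end{proof}

\subsection{Proof of the Classification}

\begin{proof}[Proof of Theorem~\ref{thm:layout}]
Starting with $Y_0=W(\vH)$, we construct sets $Y_r$ with $\rho^*(Y_r)\ge(2k)^{k^2-r}$. Suppose that $Y_r$ is defined and $r<k(k-1)$. Then $\rho^*(Y_r)\ge k^2$. If Lemma~\ref{lem:dense} applies to $Y_r$, we take $\vF=\vH$ and are done. Otherwise some $w_{r+1}\in Y_r$ satisfies $\rho^*(Y_r^{w_{r+1}})>\rho^*(Y_r)/(2k)$, and we set $Y_{r+1}=Y_r^{w_{r+1}}$.

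If the process runs for $k(k-1)$ steps, then $w_1,\dots,w_{k(k-1)}$ lie in $W(\vH)$ and are pairwise apart, so Lemma~\ref{lem:apart} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for subgraphs]
If $\rho^*(\vC)<\infty$, apply Theorem~\ref{thm:time}. Otherwise, combine Theorem~\ref{thm:layout} with Lemma~\ref{lem:hard}.
\end{proof}

\section{Counting Induced Subgraphs}\label{sec:indsub}

\subsection{Upper and Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:time} for induced subgraphs]
List $\Hom{\vH}{\vG}$ by Lemma~\ref{lem:list}, and count the members that are injective and strong.
\end{proof}

\begin{lemma}\label{lem:sources}
If $k\ge2$ and $\alpha_s(\vH)\ge k+\binom k2$, then some arc supergraph $\vF$ of $\vH$ has a $k$-layout. If $\vH$ is loop-free or acyclic, then so is $\vF$.
\end{lemma}

\begin{proof}
Choose distinct source components $S_i$ for $i\in[k]$ and $S_{ij}=S_{ji}$ for the unordered pairs $\{i,j\}\subseteq[k]$. Choose vertices $s_i\in S_i$ and $s_{ij}\in S_{ij}$. Obtain $\vF$ by adding the arcs $(s_{ij},s_i)$ and $(s_{ij},s_j)$ for every pair. Take $m=1$ and $U_{i,1}=S_i\cup\bigcup_{j\ne i}S_{ij}$. These sets are basins of $\vF$, the vertex $s_{ij}$ witnesses (L1), and each vertex lies in at most two of them.

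No new arc is a loop. If $\vH$ is acyclic, then each $s_{ij}$ has indegree $0$ in $\vF$, so no new arc lies on a cycle.
\end{proof}

\subsection{Proof of the Classification}

\begin{proof}[Proof of Theorem~\ref{thm:main} for induced subgraphs]
If $\alpha_s(\vC)<\infty$, apply Theorem~\ref{thm:time}. Otherwise, combine Lemma~\ref{lem:sources} with Lemma~\ref{lem:hard}.
\end{proof}

\begin{remark}\label{rem:re}
\upshape
Recursive enumerability is used only to find $\vH$ from $k$. For an arbitrary class with unbounded invariant, we can fix $k$ and hardwire $\vH$. An FPT algorithm for that class then gives a single constant $b$ such that, for every fixed $k$, the $k$-cliques of an $n$-vertex graph can be counted in time $O(n^b)$.

This contradicts ETH in its original form, which says that 3-SAT has no $O(2^{\delta n})$-time algorithm for some $\delta>0$. Indeed, that hypothesis excludes time $O(2^{\varepsilon n})$ for 3-colouring $n$-vertex graphs, for some $\varepsilon>0$~\cite{IPZ}. But splitting the vertices into $k$ groups reduces 3-colouring to finding a $k$-clique among at most $k\,3^{\lceil n/k\rceil}$ partial colourings, and we may take $k$ arbitrarily large. With this form of ETH, Corollary~\ref{cor:eth} therefore holds for every class $\vC$.
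\end{remark}

\end{document}
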